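\documentclass[aps,12pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\ein}{e_{\rm in}}
\newcommand{\eout}{e_{\rm out}}
\begin{document}
\title{Exact hierarchy and full dimension in chaotic scattering in Hill's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satellite encounters in Hill's problem are studied analytically at large reduced eccentricity $k$. The dwell time function is proved to contain an $m$-ary hierarchy of singularities that is complete at every level, with $m$ of order $(k/\log k)^{3/2}$. For a generic starting distance, the singularities have Hausdorff dimension exactly one and the escape rate is exactly zero. For a generic large negative Jacobi constant, there are infinitely many stable islands.
\end{abstract}
\maketitle

\section{Introduction}

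Petit and H\'enon \cite{PH} found numerically that the outcome of an encounter between two satellites is singular on a fractal set of impact parameters. For circular incoming orbits, Kov\'acs \cite{K} arranged these singularities, also numerically, in a ternary hierarchy. It holds for five levels and is then broken by a stable island. He remarked that such nonhyperbolic effects should ultimately give dimension $D_0=1$ and escape rate $\kappa=0$. The value $D_0=1$ had been proposed for nonhyperbolic scattering in general by Lau, Finn and Ott \cite{LFO}.

Later work on Hill's problem includes the numerical study of Sim\'o and Stuchi \cite{SS} and a theorem of Liu and Salom\~ao \cite{LS}, who obtain positive entropy just above the critical energy provided certain separatrices do not coincide. H\'enon \cite{H03} described periodic orbits at high energy by sequences of collision arcs. In the restricted three-body problem, horseshoes of near-collision orbits are known \cite{BM,FNS,GLS}. So are open parameter sets with persistent homoclinic tangencies and hyperbolic sets of nearly full dimension, associated with parabolic infinity \cite{GK,GMP} or with the point $L_3$ \cite{BGG}. Neither of these two objects is present in Hill's problem. To our knowledge, the relations $D_0=1$ and $\kappa=0$ have not been proved for any family of satellite encounters.

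In this paper, we prove them for encounters of large eccentricity. We also construct an exact hierarchy with arbitrarily many branches, and show that homoclinic tangencies are dense in a whole half-line of energies. The results concern Hill's equations themselves, and the proofs use no numerical input. They do not cover the circular case of Ref.~\cite{K}. The route from large horseshoes through tangencies to full dimension is the one taken by Duarte \cite{D94} and Gorodetski \cite{G} for the standard map, and we use Gorodetski's theorem in the last step.

We recall the model in Sec.~\ref{model} and state the result in Sec.~\ref{dwell}. In Sec.~\ref{orbits}, we decompose scattering orbits into simple elements and give the proofs. Consequences and limitations are discussed in Sec.~\ref{disc}.

\section{Satellite encounters}\label{model}

The relative motion of the satellites obeys
\begin{equation}
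\ddot\xi=2\dot\eta+3\xi-\frac{\xi}{\rho^3},\qquad
\ddot\eta=-2\dot\xi-\frac{\eta}{\rho^3},\qquad \rho^2=\xi^2+\eta^2 .
\end{equation}
This Hamiltonian system conserves $\Gamma=3\xi^2+2/\rho-\dot\xi^2-\dot\eta^2$. It is invariant under the \emph{half-turn} $(\xi,\eta)\to(-\xi,-\eta)$ and the \emph{reversal} $(\xi,\eta,t)\to(-\xi,\eta,-t)$. Collisions are regularized as usual, although none of the orbits constructed below collides.

We use the elements defined by $h=4\xi+2\dot\eta$, $Y=\eta-2\dot\xi$, $k\sin\theta=\xi-h$ and $k\cos\theta=\dot\xi$. Then
\begin{equation}\label{elements}
\xi=h+k\sin\theta,\qquad \eta=Y+2k\cos\theta,\qquad
\Gamma=\tfrac34h^2-k^2+2/\rho .
\end{equation}
Without the interaction, the impact parameter $h$ and the reduced eccentricity $k$ are constant, $\dot\theta=1$, and $\dot Y=-3h/2$. The particle runs around an ellipse whose centre drifts along the $\eta$ direction.

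When $k$ is large and $h$ is small, the ellipse can enclose the origin and librate about it for a long time. These are the quasi-satellite motions \cite{H70,Lara}. We shall follow librations so wide that the two tips of the ellipse alternately almost touch the origin.

\section{The dwell time function}\label{dwell}

Fix $k$ and a starting distance $\eta_0\in[10k,11k]$, and consider the initial conditions
\begin{equation}\label{family}
(\xi,\eta,\dot\xi,\dot\eta)=(h,\eta_0,k,-\tfrac32h),\qquad 0<h\le1 .
\end{equation}
This is the eccentric counterpart of the family in Ref.~\cite{K}. The dwell time $T(h)$ is the total time spent in the disc $\rho<5k$ for $t>0$. We call $h$ a \emph{singularity} if $T(h)=\infty$ and $h$ is a limit of points with finite $T$. Let $D_0$ be the Hausdorff dimension of the set of singularities, and let
\begin{equation}\label{kappa}
\kappa=\limsup_{t\to\infty}\Bigl(-\frac1t\log\bigl|\{h:\ t<T(h)<\infty\}\bigr|\Bigr),
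\end{equation}
where $|\cdot|$ is Lebesgue measure. A \emph{valley} is an interval of $h$ whose orbits escape to infinity. A set is \emph{residual} if it contains a countable intersection of open dense sets.

\begin{theorem}
There are constants $c,C,k_0>0$ and $\Gamma_0<0$ such that the following holds for every $k\ge k_0$.

(a) For every $\eta_0$ there is a complete $m$-ary hierarchy, where
\[
c\,(k/\log k)^{3/2}\le m\le C\,(k/\log k)^{3/2}.
\]
That is, there are closed intervals (blocks) $B_\sigma$, indexed by all finite words $\sigma$ in $m$ letters, such that $B_{\sigma1},\dots,B_{\sigma m}$ are disjoint subintervals of $B_\sigma$ and each gap between them contains a valley. The blocks and gaps of level $N$ have lengths between $(c/m)^N|B_\emptyset|$ and $(C/m)^N|B_\emptyset|$. Every infinite nested sequence of blocks shrinks to a singularity, and $D_0\ge1-C/\log k$.

(b) For a residual set of $\eta_0\in[10k,11k]$,
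\[
D_0=1\qquad\text{and}\qquad\kappa=0 .
\]
In the $(h,\eta_0)$ plane, the singularities have dimension two, and the escape rate defined with area in (\ref{kappa}) is zero.

(c) Quadratic homoclinic tangencies occur for a dense set of $\Gamma<\Gamma_0$. For a residual set of $\Gamma<\Gamma_0$ there are infinitely many stable islands.
\end{theorem}

\section{Scattering orbits and the exact hierarchy}\label{orbits}

\subsection{One revolution}

For $\Gamma<0$, we measure lengths in units of $|\Gamma|^{1/2}$ and put bars on the scaled elements. The interaction is then multiplied by $\epsilon=|\Gamma|^{-3/2}$. Set
\[
\delta=\sqrt{12\pi\epsilon},\qquad \ell=\log(1/\delta),\qquad L=4\delta^{-1}(2\ell)^{-3/2},
\]
and define $b,p$ by $\bar Y+2=\delta b$ and $\bar h=-\delta p/3\pi$. Hill's equations give exactly
\begin{equation}\label{bp}
\dot p=\frac\delta2\frac{\eta}{\rho^3},\qquad
\dot b=\frac p{2\pi}+\frac\delta{6\pi}\frac{\xi}{\rho^3},\qquad
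\bar k^2=1+\tfrac34\bar h^2+\frac{2\epsilon}\rho .
\end{equation}
Let $F$ be the return map to the section $\theta=\pi$. It preserves $db\wedge dp$, and the reversal acts on the section by $p\to-p$.

Below, $c$ and $C$ are positive constants independent of $\delta$, and $\asymp$ means equality up to such factors. We call an estimate \emph{holomorphic} if it is uniform on a fixed complex neighbourhood of the points concerned and under small complex shifts of $\ell$. By Cauchy's inequalities, it can then be differentiated in all variables, including $\ell$.

Consider the ellipse $(\xi,\eta)=(\sin t,\,y+2\cos t-2)$, $|t|\le\pi$, whose upper tip is at height $y$. For $-10\le y\le3$ it has $\rho\asymp d+|t|$, where $d=|y|$. Hence, within a complex distance $c(d+|t|)$ of it,
\begin{equation}\label{force}
\bigl|D^i\bigl((\xi,\eta)/\rho^3\bigr)\bigr|\le C_i\,(d+|t|)^{-2-i}.
\end{equation}
In particular, $U(y)=\frac12\int_{-\pi}^{\pi}dt/\rho$ is holomorphic on the two sectors
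\[
\mathcal S=\{|{\rm Im}\,y|<c|{\rm Re}\,y|,\ -10<{\rm Re}\,y<3\},
\]
and $U(4-y)=U(y)$ near $y=2$. Near its tip the ellipse differs from the line $(t,y)$ by $O(t^2)$. So (\ref{force}) gives $U'(y)=-1/y+O(\log(20/d))$. Thus $w(y)=\int_0^y(U'+1/y)\,dy$ is bounded on $\mathcal S$ and tends to zero with $y$. For $\pm b>0$, define the \emph{drift energy}
\begin{equation}
E=\tfrac12p^2-\log(\pm b)+w(\delta b).
\end{equation}
From now on, ``energy'' means $E$, and $\ell$ serves as the parameter in place of $\Gamma$.

\begin{lemma}\label{rev}
Put $q=b+p/2$ and $P=1+|p|$.

(i) If $\delta q\in\mathcal S$, $|q|$ is large and $P\le|q|^{1/2}$, then $F$ differs from the time-one map of the Hamiltonian $E$ by $O(P|q|^{-2})$ in $b$ and $O(P^2|q|^{-3})$ in $p$.

(ii) On compact real sets with $q\ne0$, the map $F$ converges holomorphically, as $\delta\to0$, to
\[
F_0(b,p)=\Bigl(b+p+\frac1{2q},\ p+\frac1q\Bigr).
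\]
\end{lemma}

\begin{proof}
Start the revolution at $t=-\pi$, and put $y=\delta q$. The free motion is
\[
\xi=\bar h+\bar k\sin t,\qquad \eta=y-\tfrac32\bar ht+2(\bar k\cos t-1),\qquad \bar k=1+O(|\delta|^2P^2).
\]
The bound (\ref{force}) holds around this curve too. In case (i), its distance from the ellipse is a small fraction of $d$. In case (ii), $\eta$ is close to $y$ when $t=O(\delta)$, and $\bar h$ is small compared with $|t|$ otherwise.

The deviation from free motion solves an integral equation with kernel $O(|t-s|)$. Moreover,
\[
|\epsilon|\int_{-\pi}^t\frac{|t|+|s|}{(d+|s|)^2}\,ds\le C\omega\,(d+|t|),\qquad
\omega=\frac{|\epsilon|}d\log\frac{20}d .
\]
Here $\omega\to0$ and $\omega=O(|q|^{-2})$. Contraction in the supremum norm with weight $(d+|t|)^{-1}$ shows that the deviation is holomorphic and $O(\omega(d+|t|))$. By (\ref{bp}),
\[
p(\pi)-p=\frac\delta2\int\frac{\eta\,dt}{\rho^3},\qquad
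b(\pi)-b-p=\frac\delta{4\pi}\int\frac{(\pi-t)\eta\,dt}{\rho^3}+\frac\delta{6\pi}\int\frac{\xi\,dt}{\rho^3}.
\]
Evaluating the right-hand sides on the free motion costs $O(\omega/|q|)$. The return to the section occurs at $t=\pi+O(|\epsilon|/d)$. This changes $b$ by $O(P|\delta/q|)$ and $p$ by $O(|\delta^2/q|)$, which is admissible because $|\delta|\le C/|q|$.

In case (i), setting $\bar k=1$ costs $O(P^2|q|^{-3})$. The first integral is even in $\bar h$, by $t\to-t$. So setting $\bar h=0$ costs $O(P^2|q|^{-3})$ in $p$, and $O(P|q|^{-2})$ in $b$. The terms odd in $t$ now vanish, and the two right-hand sides become $\phi(q)$ and $\phi(q)/2$, where $\phi(q)=-\delta U'(\delta q)$. Since $\phi^{(i)}(q)=O(|q|^{-1-i})$, Taylor expansion about $q$ gives the same expressions, with the same errors, for the time-one map of $E$.

In case (ii), substitute $t=\delta s$. Then $(\xi,\eta)/\delta\to(s-p/3\pi,q)$. By (\ref{force}) and dominated convergence, $\delta\int\eta\rho^{-3}dt\to2/q$ and $\delta\int\xi\rho^{-3}dt\to0$. Also $\delta\int t\eta\rho^{-3}dt=O(\delta\ell)$. This gives $F_0$ for real data, and Vitali's theorem extends the convergence to complex data.
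\end{proof}

In terms of the successive values of $q$, the map $F_0$ is the recurrence
\begin{equation}\label{rec}
q_{j+1}-2q_j+q_{j-1}=1/q_j,\qquad b_j=\tfrac12(q_j+q_{j+1}),\quad p_j=q_{j+1}-q_j .
\end{equation}
Recurrences of this form appear in H\'enon's work on close encounters \cite{H01}. The one with the opposite sign was analysed by Devaney \cite{Dev}.

\subsection{The topology of orbits}

Our orbits consist of two kinds of elements. In a \emph{passage}, a tip of the ellipse is close to the origin and (\ref{rec}) applies. In a \emph{traversal}, the ellipse drifts until its other tip reaches the origin.

For $\pm b\ge B$, with $B$ a large constant, let $\tau=\int_{\pm B}^b db/p$, integrated at fixed $E$. Then $d\tau\wedge dE=db\wedge dp$, and the time-one map of $E$ adds one to $\tau$. Put
\[
(x_j^\pm,E_j^\pm)=(\tau\mp j,\,E)\circ F^{\pm j}.
\]

\begin{lemma}\label{asym}
Let $Z$ be a compact real set whose forward $F_0$-orbits are defined and tend to $b=+\infty$, and let $B$ be large enough. Let $\delta\to0$ and $j\to\infty$ with $j\delta\sqrt{2\ell}\le5/2$. Then $(x_j^+,E_j^+)$ converges holomorphically on $Z$ to an area-preserving map $(x^+,E^+)$, and $E_{j'}^+-E_j^+=O(j^{-3/2})$ for $j'>j$ in this range. For $\delta=0$ there is no restriction on $j$. The same holds for orbits tending to $-\infty$, with $8$ in place of $5/2$, and for backward orbits.
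\end{lemma}

\begin{proof}
For $\delta=0$, (\ref{rec}) gives $q_j\ge cj$ and $p_j=O(\log j)$ for large $j$. By Lemma~\ref{rev}(i), which passes to the limit $\delta=0$, the increments of $E$ are summable. So $E$ is bounded along these orbits, and we choose $B$ accordingly.

Fix a large $J$. Lemma~\ref{rev}(ii) controls the first $J$ iterates on a complex neighbourhood of $Z$. Suppose that, from then on, $E$ has changed by less than one and $b$ has stayed in a narrow sector about the positive axis. Then $p/\sqrt{2\log|b|}$ is close to one. The next increment of $b$ therefore lies in that sector and has real part greater than one. Since $\partial_b\tau=1/p$ and $\partial_E\tau=O(|b|)$, Lemma~\ref{rev}(i) shows that the step changes $E$ by $O(|b|^{-5/2})$ and $\tau$ by $1+O(|b|^{-3/2})$.

These errors have a small sum, so the induction continues while $\delta q\in\mathcal S$. The bound on $j$ ensures this, because $\tau\sim b/\sqrt{2\log|b|}$. The tails of the two error series are $O(j^{-3/2})$ and $O(j^{-1/2})$, uniformly in $\delta$. Together with convergence for each fixed $j$, this proves the claim. The case $b<0$ is identical, and backward orbits follow by reversal.
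\end{proof}

We call $x^\mp$ the incoming and outgoing \emph{phases}. The duration of a traversal, in revolutions, is measured by
\[
\Theta(E)=2\int_B^{2/\delta}\bigl[2(E+\log b-w(\delta b))\bigr]^{-1/2}db .
\]
For bounded $E$, holomorphically, $\Theta\sim4\delta^{-1}(2\ell)^{-1/2}$. Differentiating under the integral sign for $E$, and using Cauchy's inequality for $\ell$, we get
\begin{equation}\label{Theta}
\partial_E\Theta\sim-L,\qquad \partial_E^2\Theta=O(L),\qquad \partial_\ell\Theta\sim2\ell L .
\end{equation}

Let $z$ go to $+\infty$ under $F_0$, and let $z'$ come from $+\infty$. Take a half-integer $n\sim\Theta$ and write $n=j+\frac12+j'$ with $j-j'\in\{0,1\}$. At $F^jz$ we have $\delta b=2+o(1)$. A further half revolution changes $b$ by $p/2+O(\delta)$ and $p$ by $O(\delta)$. It therefore changes $E$ by $O(\delta\sqrt\ell)=o(1/L)$ and $\tau$ by $\frac12+o(1)$. We absorb these two small errors into $E_j^+$ and $x_j^+$.

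The half-turn now returns the orbit to the section, acting by $(b,p)\to(4/\delta-b,-p)$. By the symmetry of $U$, this is $(\tau,E)\to(\tau-\Theta(E),E)$. Thus, up to the half-turn, the orbit of $z$ reaches $z'$ after $n$ revolutions exactly when
\begin{equation}\label{match}
E^+_j(z)=E^-_{j'}(z')=E,\qquad \Theta(E)=n+x^+_j(z)-x^-_{j'}(z').
\end{equation}
We write $z'=f(z)$. This is an analytic area-preserving Poincar\'e map, and $\|Df\|\le CL$.

We shall omit the indices $j,j'$. Changing $n$ alters the energy functions in (\ref{match}) by $o(1/L)$ and the phases by $o(1)$, holomorphically. Where $n$ has not yet been chosen, we use a fixed reference value. Passing to the true value then shifts the energy concerned by $o(1/L)$, which our margins will allow for.

An orbit that leaves a passage towards $b=-\infty$ escapes. Indeed, by Lemma~\ref{asym} it reaches $|\bar Y|=3$ moving outwards with $p^2\sim2\ell$. From there on, (\ref{bp}) gives $|d(p^2)/d\bar Y|\le C/\bar Y^2$, so the drift never stops.

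It remains to find enough passages. For $F_0$, a passage $e\to e'$ is a point with $E^-=e$ and $E^+=e'$. It is a \emph{reflection} if $q_j\to+\infty$ in both time directions, an \emph{entry} if $q_j$ goes from $-\infty$ to $+\infty$, and an \emph{exit} in the reverse case. Regard $E^+$ as a function $G(x^-,E^-)$, and put $a=\partial_xG$. We call the passage \emph{regular} if $a\ne0$, that is, if $dE^+$ and $dE^-$ are independent.

\begin{lemma}\label{pass}
(i) For all large $e,e'$ there is a regular reflection $e\to e'$, depending analytically on them. It has $a\sim uv(u+v)^2$ as $e,e'\to\infty$, where $u=\sqrt{2e}$ and $v=\sqrt{2e'}$. For $v\ge u+5$ there are also analytic families of regular entries $e\to e'$ and exits $e'\to e$.

(ii) There are reflections $\ein\to\eout$, with $\ein$ arbitrarily large, at which $\partial_xG=0$, $\partial_x^2G>0$, and $\gamma=\partial_EG$ is irrational with $|\gamma|<1/4$. For each of them there is a regular reflection $\eout\to e_2$ with $|e_2-\ein|<1$.
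\end{lemma}

\begin{proof}
Write $\cE(q_0,q_1)$ for $E^+$ when $q_1>\max(q_0,0)$. By Lemma~\ref{asym} it is analytic, also at $q_0=0$. Let $|q_0|\le1$ and $q_1=q_0+v$, with $|{\rm Im}\,v|\le1$ and ${\rm Re}\,v$ large. Induction in (\ref{rec}) gives ${\rm Re}\,q_j\ge j\,{\rm Re}\,v-1$ and $|p_j-v|\le C\log(j+1)/|v|$. The increments of $E$ are
\[
\frac{p_{j-1}+p_j}{2q_j}-\log\frac{1+p_j/2q_j}{1-p_{j-1}/2q_j}=O\bigl(j^{-2}\log^2(j+1)\bigr),
\]
uniformly in $v$. Hence, for these complex data,
\begin{equation}\label{high}
\sqrt{2\cE(q_0,q_0+v)}=v+O(|v|^{-1}\log|v|).
\end{equation}

(i) Take $q_0=1/(v\pm u)$, $q_1=q_0+v$ and $q_{-1}=q_0\pm u$, with $u,v$ large, and with $v-u\ge4$ for the lower sign. These satisfy (\ref{rec}). The upper sign gives a reflection and the lower sign an entry. By (\ref{high}) and Cauchy's inequality, the map $(u,v)\to(\sqrt{2E^-},\sqrt{2E^+})$ is $C^1$-close to the identity. This gives existence and regularity. The value of $a$ follows from $dE^+\wedge dE^-=a\,dq_0\wedge dq_1$. Exits are reversed entries.

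(ii) We first show that $\cE_0(v)=\cE(0,v)$ has a nondegenerate local minimum. The argument is modelled on the turning point argument for convex nonlinearities \cite{CR}.

By (\ref{high}), $\cE_0'>0$ for large $v$. Also $\cE_0(v)=\cE(v,2v+1/v)\to\infty$ as $v\to0$. So $\cE_0$ has a largest critical point $v_*$. Let primes denote $v$-derivatives along the orbit with $q_0=0$, $q_1=v$, and put $\psi_j=q_j'$. Then $\psi_0=0$, $\psi_1=1$, and
\begin{equation}\label{jac}
\psi_{j+1}-2\psi_j+\psi_{j-1}=-\frac{\psi_j}{q_j^2},\qquad
\frac{b_j'}{p_j}=(x_j^+)'-\partial_E\tau\,(E_j^+)' .
\end{equation}

We claim that $\psi_j>0$ for all $j\ge1$ and $v\ge v_*$. For $v\ge2$ we have $q_j\ge2j$, while the second difference of $\sqrt j$ is at most $-\sqrt j/4j^2$. Inductively, $\sqrt j\,\psi_{j+1}-\sqrt{j+1}\,\psi_j$ is then nonnegative and nondecreasing, which gives positivity. Positivity is a closed condition in $v$, because a nonnegative solution of the linear recurrence that vanishes at some $j\ge1$ vanishes identically. It is also open where $\cE_0'>0$. There, $\partial_E\tau\to-\infty$ gives $b_j'/p_j\to+\infty$ locally uniformly, and $p_j'=((E_j^+)'+b_j'/b_j)/p_j=o(b_j')$. So $\psi_j=b_j'-p_j'/2>0$ for all large $j$, locally uniformly in $v$. The claim follows by connectedness.

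Differentiating (\ref{rec}) twice and summing gives, at $v_*$,
\[
b_j'p_j''-b_j''p_j'=q_j'q_{j+1}''-q_{j+1}'q_j''=2\sum_{i=1}^j\frac{\psi_i^3}{q_i^3}\ge\frac2{v_*^3}.
\]
Since $E_j^+=p_j^2/2-\log b_j$ and $b_j'>0$, it follows that
\[
b_j'(E_j^+)''-b_j''(E_j^+)'=p_j(b_j'p_j''-b_j''p_j')+b_j'\bigl(p_j'^2+b_j'^2/b_j^2\bigr)\ge2p_j/v_*^3 .
\]
By Lemma~\ref{asym} and Cauchy's inequality, $(E_j^+)'=O(j^{-3/2})$ at $v_*$ and $b_j''=O(j\log j)$. So $b_j''(E_j^+)'\to0$, and $b_j'/p_j$ is bounded by (\ref{jac}). Dividing by $p_j$ and letting $j\to\infty$ gives $\cE_0''(v_*)>0$.

Now take $q_1=v$ near $v_*$ and $q_{-1}=q_0+u$ with $u$ large, where $q_0$ is the small root of $q_0+1/q_0=u+v$. This is a reflection. Holomorphically, $\sqrt{2E^-}=u+o(1)$ and $E^+=\cE_0(v)+O(1/u)$. Hence, for each large $E^-=e$, the function $E^+$ has a nondegenerate local minimum $g(e)$, and $g(e)\to\cE_0(v_*)$.

At this minimum $dE^+=g'\,dE^-$, so $g'\ne0$. Since $g$ is bounded, $|g'|$ takes all sufficiently small positive values on every half-line. Choose $\ein$ with $g'(\ein)$ small and irrational, and put $\eout=g(\ein)$. Finally, choose $e_2$ close to $\ein$ with $g(e_2)<\eout$. On the curve $E^-=e_2$, the value $\eout$ is taken at a regular point. Reversing that point gives the last assertion.
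\end{proof}

\subsection{The $m$-ary hierarchy}

A \emph{window} is an interval $W(e)=[e-r,e+r]$. We fix, in this order, a large energy $e_1$, a much larger $\ein$ with its $\eout$ and $e_2$, a small $r\le1$, and a still larger energy $e_3$. Further requirements, compatible with this order, appear in the proof of Lemma~\ref{tang}. Only then do we let $\delta\to0$.

By Lemma~\ref{pass}, we may assume that $a$ varies by a factor less than two on each pair of windows joined by one of our regular passages, and that $a>10$ on $W(e_2)\times W(e_2)$. On such a pair, write the incoming and outgoing phases as $\alpha(E,E')$ and $\beta(E,E')$. They are bounded together with their derivatives. By area preservation,
\[
\partial_2\alpha\sim1/a,\qquad \partial_1\beta\sim-1/a .
\]

A \emph{symbol} is a pair $(e,n)$, where $n$ is a half-integer in $\Theta([e-r/2,e+r/2])$. A \emph{string} is a finite or infinite sequence of symbols whose successive windows are joined by regular reflections. By (\ref{match}), an orbit follows the string when the energies $E_i$ of its traversals lie in the windows and satisfy
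\begin{equation}\label{chain}
\Theta(E_i)=n_i+\beta(E_{i-1},E_i)-\alpha(E_i,E_{i+1}).
\end{equation}
At a finite end we prescribe one boundary datum. It is either the energy beyond a further regular passage, or a bounded value of the phase itself.

\begin{lemma}\label{string}
For small $\delta$, the following holds uniformly in the string.

(i) Equation (\ref{chain}) has a unique solution, which is smooth in $\ell$ and in the boundary data. Its first two derivatives in the boundary data are $O(1/L)$, and $\partial_\ell E_i\sim2\ell$.

(ii) Changes of symbols or boundary data at distance at least $N$ from $i$ change $E_i$ by at most $(C/L)^N$.

(iii) For a string indexed by $1,\dots,N$ with boundary energy $E_{N+1}$,
\[
\frac{\partial E_1}{\partial E_{N+1}}=\prod_{i=1}^N\frac{1+o(1)}{L\,a(E_i,E_{i+1})}.
\]
This derivative varies by a factor less than three as the boundary data vary. The same holds for $\partial E_N/\partial E_0$, with $a(E_{i-1},E_i)$.
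\end{lemma}

\begin{proof}
As in the anti-integrable limit \cite{AA}, apply $\Theta^{-1}$ to (\ref{chain}). By (\ref{Theta}), the resulting map sends the product of the windows into itself and has Lipschitz constant $C/L$ in the supremum norm. It couples only neighbours. This gives existence, uniqueness and (ii). Differentiating (\ref{chain}) and using (\ref{Theta}) gives the rest of (i).

With the left datum fixed, the ratios $r_i=dE_i/dE_{i+1}$ satisfy $r_0=0$ and
\[
r_i=\frac{-\partial_2\alpha}{\partial_E\Theta+\partial_1\alpha-\partial_2\beta-r_{i-1}\partial_1\beta}.
\]
This gives the product. The function $\log|r_i|$ has Lipschitz constant $O(1)$ in $(E_i,E_{i+1})$ and $O(1/L)$ in $(E_{i-1},r_{i-1})$. By (ii), the variations of $E_1,\dots,E_N$ sum to $O(1/L)$. So only the variation of $E_{N+1}$ in the last factor matters, and it contributes a factor at most $2+o(1)$. The other direction is symmetric.
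\end{proof}

\begin{proof}[Proof of part (a)]
After a half-turn, the point (\ref{family}) lies on the section, with $p>0$ and $\delta b=y_0=2-(\eta_0-2k)|\Gamma|^{-1/2}$. Here $-7.1<y_0<-5.9$. In terms of the unscaled $h$, its energy is
\[
E_0=\tfrac{3\pi}8h^2|\Gamma|^{1/2}-\ell-\log|y_0|+w(y_0).
\]
Thus $E_0\in W(e_1)$ on an interval where $h^2\sim4\log k/(\pi k)$. Use $E_0$ and $\zeta=\eta_0/k$ as variables, and let $-\Theta_0$ be the initial value of $\tau$. From (\ref{elements}) and the integral defining $\tau$,
\begin{equation}\label{init}
\partial_{E_0}\Gamma\sim\frac2{\pi k},\qquad \partial_\zeta\Gamma=O(1/k),\qquad
-\partial_{E_0}\Theta_0\asymp L,\qquad \partial_\zeta\Theta_0\asymp\ell L .
\end{equation}
Both derivatives of $\ell$ are $O(k^{-3})$, and $L\asymp(k/\log k)^{3/2}$.

Fix $\zeta$ and an integer $n_0$ within one of $\Theta_0(e_1)$. After $n_0$ revolutions, the orbit makes an entry $E_0\to E_1$ if
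\begin{equation}\label{entry}
\Theta_0(E_0)=n_0-\alpha(E_0,E_1).
\end{equation}
For each $E_1\in W(e_2)$ this has a unique solution $E_0=e_1+O(1/L)$, and $|dE_0/dE_1|\asymp1/L$. Let $B_\emptyset$ be the resulting interval of $h$. On it, $E_1$ is a coordinate whose derivative in $h$ is constant up to a bounded factor.

As letters we take the symbols $(e_2,n)$ with $n\in\Theta([e_2-r/4,e_2+r/4])$. There are $m\sim rL/2$ of them. For a word $\sigma$ of length $N$, Lemma~\ref{string} expresses $E_1$ through the outgoing phase of the entry, the boundary energy $E_{N+1}\in W(e_2)$, and $\ell$. On $B_\emptyset$, that phase and $\ell$ themselves depend on $E_1$, but this contributes only $O(1/L)$ to the derivative of the expression. So each $E_{N+1}$ determines a unique $h$, and these values form the block $B_\sigma$. Uniqueness shows that the blocks are nested. Lemma~\ref{string}(iii) gives
\begin{equation}\label{size}
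(c/L)^N\le|dE_1/dE_{N+1}|\le(C/L)^N .
\end{equation}

Use $E_{N+1}$ as the coordinate on $B_\sigma$. By (\ref{chain}), each subblock has length between $c/L$ and $1/(4L)$, and raising its last $n$ by one shifts it by $(1+o(1))/L$. So the subblocks are disjoint, with gaps $\asymp1/L$. Together with (\ref{size}), this gives the stated lengths.

Now replace the last reflection by the exit $e_2\to e_1$, and let the last $n$ run over all symbols. This produces valleys of length at least $c/L$, again with spacing $(1+o(1))/L$. One of them therefore meets the segment joining the centres of any two adjacent subblocks. Its orbits make exactly $N+1$ traversals, while those of the subblocks make more. Hence it lies in the gap.

The limit of a nested sequence of blocks makes infinitely many traversals, all inside the disc $\rho<5k$. It is also a limit of valleys, so it is a singularity. Give each block of level $N$ the mass $m^{-N}$. An interval shorter than $(c/m)^N|B_\emptyset|$ meets at most one such block. The mass distribution principle \cite{Fal} yields $D_0\ge\log m/\log(m/c)\ge1-C/\log k$.
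\end{proof}

\subsection{The stable islands}

The constant string with symbol $(e_2,n_*)$ defines a fixed point $O$ of $f$. By (\ref{chain}), the trace of $Df$ there is asymptotic to $La$, so $O$ is a saddle.

\begin{lemma}\label{tang}
For small $\delta$, consider an open interval of $\ell$ on which $(e_2,n_*)$ is a symbol. For a dense set of $\ell$ in it, $O$ has a quadratic homoclinic tangency that is generically unfolded by $\ell$.
\end{lemma}

Our Cantor sets have wide gaps, so Newhouse's thickness criterion does not apply. Instead, we construct the past and the future of a tangency together, keeping the ratio of their scales in a fixed range. The idea of returning to a compact set of relative configurations is due to Moreira and Yoccoz \cite{MY}.

\begin{proof}
Use coordinates $(x,E)=(x^-,E^-)$ near the reflection of Lemma~\ref{pass}(ii), and write $X(x,E)$ for the outgoing phase. Choose a short closed interval $I$ around its phase, and then $r$, so that the following holds on $I\times W(\ein)$: $\partial_x^2G>0$, the signs of $\partial_xG$ at the two ends of $I$ are opposite, and $\partial_EG$ is within a factor $\sqrt2$ of $\gamma$.

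A \emph{past} is a string of $N$ symbols whose last window is $W(\ein)$. Its other windows, and that of its boundary energy $s^-$, are $W(e_1)$ or $W(e_3)$. Given the final phase $x$, call its last energy $S^-(x,s^-)$. A \emph{future} is a string of $N$ symbols whose first window is $W(\eout)$. Its other windows, and that of its boundary energy $s^+$, are $W(e_2)$. Given the initial phase $X$, call its first energy $S^+(X,s^+)$. Put
\[
M_N(x,s^-,s^+)=G(x,S^-)-S^+\bigl(X(x,S^-),s^+\bigr),\qquad \Delta_N=\min_{x\in I}M_N .
\]
A zero of $M_N$ is an orbit joining the past to the future. By Lemma~\ref{string}(i), the minimum is interior and nondegenerate.

\emph{Control of the scales.} By Lemma~\ref{string}(iii), each derivative $\partial M_N/\partial s^\pm$ has constant sign and varies by a factor less than ten. Put
\[
\lambda^-=\max|\partial M_N/\partial s^-|,\qquad \lambda^+=\min|\partial M_N/\partial s^+|,\qquad R_N=\lambda^-/\lambda^+ .
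\]
Suppose both strings are extended by one symbol, and the window of $s^-$ changes from $W(e)$ to $W(e')$. Then $R_{N+1}/R_N$ is within an absolute factor $C_0$ of $a(e_2,e_2)/a(e',e)$. We take $\ein$ so large that $a(e_2,e_2)>C_0\,a(e_1,e_1)$, and put $C_1=C_0\,a(e_2,e_2)/a(e_1,e_1)$.

Moving $s^+$ from $e_2$ to $e_2\pm r/4$ moves the adjacent energy by at least $c_1/L$, in opposite directions for the two signs. Neither $c_1>0$ nor $C_1$ depends on $e_3$.

Start with $s^-\in W(e_3)$. By Lemma~\ref{pass}(i), we can take $e_3$ so large that $R_1\le c_1/10$ and every step involving $e_3$ decreases $R$. Choose $e'=e_3$ when $R_N>c_1/(10C_1)$, and $e'=e_1$ otherwise. A step with $e=e'=e_1$ increases $R$, by a factor at most $C_1$. Any other step decreases it by a bounded factor, and below the threshold this cannot happen twice in succession. Therefore, whatever the values of the $n_i$,
\begin{equation}\label{ratio}
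c_2\le R_N\le c_1/10,
\end{equation}
with $c_2>0$ independent of $N$ and $\delta$.

We now fix $\ell$ and choose symbols inductively so that $\Delta_N(s^-,s^+)=0$, with $s^-$ at the centre of its window and $|s^+-e_2|\le r/4$.

\emph{First step.} Let $g_\delta(E)=\min_IG$, computed with the reference indices. Then $g_\delta\to g$ in $C^1$. Take $n^-$ and $n^+$ at bounded distance from $\Theta(\ein)$ and $\Theta(g_\delta(\ein))$, respectively. At the minimum, all phases in (\ref{chain}) are then within $o(1)$ of constants. By (\ref{Theta}),
\[
L\Delta_1(e_3,e_2)=\bigl[n^+-\Theta(g_\delta(\ein))\bigr]-\gamma\bigl[n^--\Theta(\ein)\bigr]+{\rm const}+o(1).
\]
Since $\gamma$ is irrational, a bounded number of its consecutive multiples is $c_1/4$-dense modulo one. So we can make the right-hand side smaller than $c_1/2$ in modulus. Then $\Delta_1$ has opposite signs at $s^+=e_2\pm r/4$, and it vanishes in between.

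\emph{Inductive step.} Let $\Delta_N(s^-,s^+)=0$. Consecutive values of $n$ give energies spaced by $(1+o(1))/L$. Add a future symbol whose energy, for the new boundary value $e_2$, is within $2/L$ of $s^+$. By Lemma~\ref{string}(ii), this energy varies with $x$ only by $O(L^{-2})$. Let $\tilde s^+$ be one of its values. By the lower bound in (\ref{ratio}), there is $\tilde s^-=s^-+O(1/L)$ with $\Delta_N(\tilde s^-,\tilde s^+)=0$. Add a past symbol whose energy, for the new boundary value $e'$, is within $2/L$ of $\tilde s^-$.

By uniqueness, $M_{N+1}$ equals $M_N$ evaluated at the energies of the two added symbols, shifted by $o(1/L)$. Hence
\[
M_{N+1}(x,e',e_2\pm r/4)-M_N(x,\tilde s^-,\tilde s^+)
\]
is the sum of a future and a past contribution. The first has modulus at least $c_1\lambda^+/(2L)$, and its sign is independent of $x$ and opposite in the two cases. The second has modulus at most $3\lambda^-/L$, which is smaller by (\ref{ratio}). So $\Delta_{N+1}$ changes sign, and the induction is complete.

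\emph{Unfolding.} By Lemma~\ref{string}(ii), the resulting infinite strings have $\Delta_\infty=0$. For any past and future, Lemma~\ref{string}(i) gives
\[
\partial_\ell M=2\ell\,(\partial_EG-1)+o(\ell)\le-\ell .
\]
Replace all symbols beyond depth $N$ by $(e_2,n_*)$. This changes $\Delta_\infty$ by $O((C/L)^N)$, so the new minimum vanishes at a parameter $\ell_N$, and $\ell_N\to\ell$. The curves $E^-=S^-$ and $E^+=S^+$ are now pieces of $W^u(O)$ and $W^s(O)$. At $\ell_N$ they are tangent, with $\partial_x^2M>0$ and $\partial_\ell M\ne0$.
\end{proof}

We combine this with a result of Gorodetski (Theorem~4 of Ref.~\cite{G}), which builds on work of Duarte \cite{D08}:
\begin{quote}
Let a smooth family of area-preserving surface maps generically unfold, at $\mu=0$, a quadratic homoclinic tangency of a saddle fixed point. For every $\vartheta>0$ there is an open set of parameters, with $0$ in its closure, on which the saddle belongs to a hyperbolic basic set of Hausdorff dimension greater than $2-\vartheta$. On a residual subset of this open set, the homoclinic class of the saddle is accumulated by generic elliptic periodic points.
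\end{quote}
The construction takes place near the saddle and the orbit of tangency, so it applies to Poincar\'e maps such as $f$. It is used in this local way in Refs.~\cite{GK,BGG}.

\begin{proof}[Proof of part (c)]
The intervals of Lemma~\ref{tang} cover all large $\ell$, so tangencies are dense there. The open sets supplied by Gorodetski's theorem therefore have a dense union. For a residual set of $\ell$ we obtain infinitely many generic elliptic orbits, and each is surrounded by KAM curves.
\end{proof}

\subsection{Dimension and escape rate}

\begin{proof}[Proof of part (b)]
Fix $k$, a letter $(e_2,n_*)$ and $\vartheta>0$. By Lemma~\ref{tang} and Gorodetski's theorem, for an open dense set of $\ell$ the saddle $O$ lies in a horseshoe $\Lambda$ of dimension greater than $2-\vartheta$. We use standard facts about horseshoes \cite{PT}. The dimension of $\Lambda$ is the sum of those of its stable and unstable slices. So $\Lambda\cap W^u_{\rm loc}(O)$ has dimension $d_u>1-\vartheta$. Its Markov intervals $I_\sigma$ of level $N$ satisfy $\sum|I_\sigma|^{d_u}\ge c$ and $|I_\sigma|\ge c(CL)^{-N}$, where $c$ may now depend on $\Lambda$. Consequently,
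\begin{equation}\label{sum}
\sum|I_\sigma|\ge c\,(CL)^{-\vartheta N}.
\end{equation}

Work on a short interval of $\zeta$, with $n_0$ fixed, and let $h_*(\zeta)$ be the singularity whose letters are all $(e_2,n_*)$. Its orbit lies on $W^s(O)$. It is determined by (\ref{entry}) together with the expression for $E_1$ from Lemma~\ref{string}, whose derivative along $B_\emptyset$ with respect to $E_1$ is $O(1/L)$. Thus, in the space of pairs $(z,\ell)$, the curve of entries crosses the surface $\bigcup_\ell W^s(O)$ transversally at $h_*$.

Differentiating (\ref{entry}) along $h_*(\zeta)$ and using (\ref{init}), we find $dE_0/d\zeta\asymp\ell$. Hence $d\Gamma/d\zeta\asymp\ell/k$, which is not zero. So for an open dense set of $\eta_0$, a horseshoe $\Lambda$ as above exists at the parameter of $h_*$. Fix such an $\eta_0$.

Consider the map $(z,\ell)\to(f(z),\ell)$. By the inclination lemma, high iterates of suitable short arcs around $h_*$ converge in $C^1$ to $W^u_{\rm loc}(O)$ at that parameter. Given $\vartheta'>0$, take small Markov rectangles for $\Lambda$, a narrow invariant cone field about its unstable direction, and a sufficiently short arc. Then all further iterates that remain in the rectangles are tangent to the cones. At each step they are stretched by a factor that depends only on the rectangle, up to $e^{\pm\vartheta'}$.

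The values of $h$ that follow an admissible word $\sigma$ of length $N$ therefore form an interval $I_\sigma'$ with
\[
c\,e^{-2\vartheta'N}\le|I_\sigma'|/|I_\sigma|\le c^{-1}e^{2\vartheta'N},
\]
where $c$ is independent of $N$ and $\sigma$. The same bounds hold for the gaps. So the coding map from the resulting Cantor set of $h$ onto the unstable slice of $\Lambda$ is H\"older, with exponent tending to one as $\vartheta'\to0$.

The manifold $W^u(O)$ meets an open set of escaping orbits: apply Lemma~\ref{string} to a constant past followed by an exit. Since $\Lambda$ is transitive, every curve in the cones that crosses a rectangle has a subarc, of length bounded below, that reaches this open set in a bounded number of steps. Thus $I_\sigma'$ contains a valley of length at least $c\,e^{-2\vartheta'N}|I_\sigma|$.

It follows that the Cantor set consists of singularities. The orbits in these valleys make at least $N$ traversals, so they have $N<T<\infty$. Using (\ref{sum}) and letting $\vartheta'\to0$, we obtain
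\begin{equation}\label{final}
D_0\ge1-\vartheta,\qquad \kappa\le\vartheta\log(CL)
\end{equation}
on an open dense set of $\eta_0$. The bound $CL$ on $\|Df\|$ does not depend on $\vartheta$. Intersecting over $\vartheta=1,\frac12,\frac13,\dots$ proves the first assertion.

Finally, (\ref{final}) holds on a set of $\eta_0$ of positive measure. By the slicing inequality \cite{Fal}, the singularities in the plane have dimension at least $2-\vartheta$. By Fubini's theorem and Fatou's lemma, the planar escape rate is at most $\vartheta\log(CL)$. Let $\vartheta\to0$.
\end{proof}

\section{Discussion}\label{disc}

We have shown that eccentric satellite encounters carry a hierarchy that never breaks down. Its letters have a direct meaning: each counts the revolutions in one swing of a temporary quasi-satellite.

Part (a) also determines, to leading order, the thermodynamic quantities considered in Ref.~\cite{K}. For the blocks of level $N$ and any real exponent $s$,
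\[
-\frac1N\log\sum_\sigma\bigl(|B_\sigma|/|B_\emptyset|\bigr)^s=(s-1)\log m+O(|s|),
\]
uniformly in $N$ and $k$. The topological entropy per level is $K_0=\log m=\frac32\log(k/\log k)+O(1)$, to be compared with the approximate value $\log3$ in the circular case.

The hierarchy does not contain all the singularities. The total length of its blocks decays exponentially with the level. By part (b), for generic $\eta_0$ the measure of all long-lived scattering orbits decays more slowly than any exponential in time. The difference comes from orbits that repeatedly approach the nonregular reflection of Lemma~\ref{pass}(ii).

Three limitations remain. We have not estimated $k_0$. A residual set need not have full measure, so it is open whether $D_0=1$ for every, or almost every, $\eta_0$, although the planar statement holds for every large $k$. Finally, our method needs a small parameter, and the ternary organization observed at $k=0$ remains a numerical finding.

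\end{document}
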